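\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{rem}[defn]{Remark}
\newtheorem{assu}[defn]{Assumption}

\newcommand{\X}{{\cal X}}
\renewcommand{\O}{{\cal O}}
\newcommand{\C}{{\bf C}}
\renewcommand{\P}{{\bf P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\epsi}{\eps^i_{\chi,\chi'}}
\newcommand{\Pf}{\noindent{\sc Proof.~}}
\newcommand{\qed}{\ $\Box$\par\smallskip}

\title{Automorphisms of generic abelian covers\\
via a single normal degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Fantechi and Pardini, a smooth abelian cover of dimension
$\ge2$ with ample canonical class has no automorphisms outside its Galois
group, provided that one branch divisor is sufficiently ample and generic.
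In this paper we give a short proof of this theorem, under weaker hypotheses.
\par
We specialize the branch divisor to a union of hyperplane sections and of a
divisor with one double or triple point. The automorphisms of the resulting
normal cover are determined by looking at a tangent cone. An elementary
estimate on integrals of pluricanonical forms then shows that the generic
cover cannot have more automorphisms than the special one.
\end{abstract}

\section{Introduction}

Abelian covers are among the main sources of examples of varieties of general
type. Pardini \cite{Pa} described a cover $f:X\to Y$ with finite abelian group
$G$ by means of its building data, which consist of the branch divisors $D_i$
and of line bundles $L_\chi$ on $Y$. Fantechi and Pardini then proved that
$Aut(X)=G$ if $D_1$ is sufficiently ample and generic (\cite{FP}, theorem
4.6), and used this to tell apart components of moduli spaces. Their
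hypotheses are that $X$ and $Y$ are smooth of dimension $\ge2$, that the cover
is totally ramified, that $K_X$ is ample, and that, for the hyperplane class
$H$ of an embedding $Y\subset\P^{N-2}$,
\begin{enumerate}
\item[(a)] $|D_1-m_1NH|$ is base-point-free;
\item[(b)] $K_Y-(m_1-1)NH+\sum(1-1/m_i)D_i$ is ample.
\end{enumerate}
Here $m_i$ is the branching order along $D_i$.

The proof in \cite{FP} goes through $N$ successive degenerations. In each of
them $D_1$ acquires a component of multiplicity $m_1$, so the limit cover is
not normal. To carry automorphisms to the limit, the total space and all its
base changes are resolved, and the Kodaira dimension of the exceptional
divisors is examined. We know of no other proof in this generality. Later work
treats simple cyclic covers (Manetti \cite{Ma}), cyclic covers of projective
space (Lyu and Pan \cite{LP}) and Horikawa surfaces (Lorenzo \cite{Lo}).

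In this paper we use one degeneration, whose limit $X_0$ is normal. The key
point is that a single singular point of the branch divisor, a node if
$m_1\ge3$ and an ordinary triple point if $m_1=2$, forces the inertia group of
$D_1$ to be central in $Aut(X_0)$. These singularities are mild enough for
pluricanonical forms on $X_0$ to have finite mass, and this alone implies that
automorphisms specialize. No resolution of families, base change or
birational classification is needed: apart from the description of abelian
covers, the main tools are the theorems of Bertini, Chevalley and Fubini.
The resulting theorem \ref{mainthm} needs neither (b) nor total ramification,
and in (a) it replaces $m_1N$ by $N+4$, which is never larger.

Several ingredients are borrowed. The idea of degenerating $D_1$, and that of
rigidifying $Y$ by $N$ hyperplanes, come from \cite{FP}. For simple cyclic
covers it is a familiar strategy to show first that the Galois group is normal
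or central; see \cite{Lo}, \S3, where it is credited to Manetti. (We know
\cite{Ma} only through its summary and through \cite{Lo}, and claim no
priority in the simple cyclic case.) Degeneration to double points was applied
to automorphisms of complete intersections in an early version of \cite{CPZ}.
Controlling isomorphisms by the mass of pluricanonical forms is an idea of
Narasimhan and Simha \cite{NS}. Finally, proposition \ref{special} is not new
as a statement: it is an instance of the separatedness of moduli of
canonically polarized varieties (\cite{MM} in the smooth case, \cite{Ko} in
general). We prove it directly, replacing the semicontinuity theorem for
singular integrals of \cite{DK} by a mean value inequality.

Section 2 fixes the notation and states the results we quote. In section 3 we
write down the family of covers obtained by moving $D_1$. Section 4 contains
the specialization argument and the proof of the theorem.

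\section{Notation and conventions}

We work over $\C$, and varieties are irreducible. ``Generic'' means ``in a
nonempty Zariski open set''; limits, neighbourhoods and local coordinates refer
to the classical topology. Besides the usual theorem of Bertini we use the
following one (\cite{Jo}, th\'eor\`eme 6.3): if a morphism from a variety to a
projective space has image of dimension $\ge2$, then the preimage of a generic
hyperplane is irreducible.

\smallskip
\noindent{\em Abelian covers}. Let $Y$ be a smooth projective variety, $X$ a
normal variety and $f:X\to Y$ a Galois cover with finite abelian group $G$.
The branch locus is written $\sum_{i\in I}D_i$, where $D_i$ collects the
components with a given inertia group $H_i$, cyclic of order $m_i\ge2$, and a
given induced character $\psi_i$, which generates $H_i^*$. Let $u_i$ be a
section of $\O_Y(D_i)$ defining $D_i$. For $\chi\in G^*$ write
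$\chi_{|H_i}=\psi_i^{a^i_\chi}$ with $0\le a^i_\chi<m_i$, and let
$\epsi=(a^i_\chi+a^i_{\chi'}-a^i_{\chi\chi'})/m_i$. We need two facts from
\cite{Pa} (theorem 2.1 and proposition 3.1).
\begin{enumerate}
\item[(P1)] One has $f_*\O_X=\bigoplus_{\chi\in G^*}L_\chi^{-1}$, for line
bundles with $L_\chi\otimes L_{\chi'}\cong L_{\chi\chi'}(\sum\epsi D_i)$. The
product $L_\chi^{-1}\otimes L_{\chi'}^{-1}\to L_{\chi\chi'}^{-1}$ is
multiplication by $\prod u_i^{\epsi}$. The building data $(D_i,L_\chi)$
determine the cover up to isomorphism.
\item[(P2)] If $X$ is smooth, then the $D_i$ are smooth, $\sum D_i$ has normal
crossings, and $\bigoplus_{i\in J}H_i\to G$ is injective for each $J\subset I$
with $\bigcap_{i\in J}D_i\ne\emptyset$.
\end{enumerate}

\begin{assu}\label{standing}
From now on $X$ and $Y$ are smooth of dimension $n\ge2$, and $K_X$ and $D_1$
are ample.
\end{assu}
We write $m=m_1$ and $c_i=1-1/m_i$. We fix a generator $\tau$ of $H_1$ and let
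$\zeta=\psi_1(\tau)$.

\section{Deformations of one branch divisor}

In this section we let $D_1$ move, and we record the local equations and the
pluricanonical embeddings of the resulting covers. This material is standard.

Let $S\subset H^0(Y,\O_Y(D_1))$ be the Zariski open set of nonzero sections
that vanish at none of the finitely many points lying on $n$ of the divisors
$D_i$, $i\ne1$. Taking $u_1=s\in S$ in (P1) gives again a commutative and
associative algebra, because $\eps^1_{\chi,\chi'}$ is a symmetric cocycle. We
obtain a finite flat $G$-cover $\X\to Y\times S$, with fibres $f_s:X_s\to Y$.
When speaking of $X_s$ we always understand $u_1=s$.

The cover $X$ is one of the fibres, so the generic $X_s$ is smooth. The vector
bundle $f_{s*}\O_{X_s}$ does not depend on $s$; hence $h^0(\O_{X_s})=1$ and
each $X_s$ is connected. Moreover $X_s/H_1$ is the fixed variety $Z=X/H_1$,
since $\eps^1_{\chi,\chi'}=0$ for characters trivial on $H_1$.

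\begin{lem}\label{local}
Let $s\in S$, $q\in X_s$ and $J=\{i\in I\mid u_i(f_s(q))=0\}$. Near $q$ the
cover $X_s$ is given by the equations $z_i^{m_i}=u_i$, $i\in J$. The
stabilizer of $q$ in $G$ is $\bigoplus_{i\in J}H_i$, where $H_i$ acts on $z_i$
by $\psi_i$ and fixes the other variables.
\end{lem}
\Pf The group $H_J=\bigoplus_{i\in J}H_i$ injects in $G$. If $1\notin J$, this
is (P2). If $1\in J$, then $\bigcap_{i\in J\setminus1}D_i$ has positive
dimension by the definition of $S$; so it meets the ample divisor $D_1$, and
(P2) applies again.

On a small ball around $f_s(q)$, generators $w_\chi$ of the sheaves
$L_\chi^{-1}$ satisfy
$w_\chi w_{\chi'}=e_{\chi,\chi'}w_{\chi\chi'}\prod_{i\in J}u_i^{\epsi}$,
where $e$ is a symmetric cocycle with values in the invertible functions.
These form a divisible group, so we can rescale the $w_\chi$ to make $e=1$.
For each $g$ in a set of representatives of $G/H_J$, the formulas
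$w_\chi=\chi(g)\prod_{i\in J}z_i^{a^i_\chi}$ map a copy of
$\{z_i^{m_i}=u_i,\ i\in J\}$ to $X_s$. The disjoint union of these copies is
isomorphic to the preimage of the ball. Indeed, each monomial $\prod z_i^{a_i}$
with $0\le a_i<m_i$ occurs for exactly one coset of $(G/H_J)^*$ in $G^*$, and
the character table of $G/H_J$ is invertible.
\qed

The equations with $i\ne1$ define a manifold, with local coordinates
$x=(x_1,\ldots,x_n)$. Thus $X_s$ is smooth where $s\ne0$, and at any other
point it is a hypersurface
\begin{equation}\label{hyp}
z^m=h(x),\qquad\hbox{with}\quad\tau(z,x)=(\zeta z,x),
\end{equation}
where $h$ is the pullback of a local expression of $s$.

Let $k$ be a positive multiple of all the $m_i$, and let
$A=\O_Y(k(K_Y+\sum c_iD_i))$. By the Hurwitz formula, $f_s^*A$ is the
$k$-canonical bundle of $X_s$ whenever $X_s$ is normal. In particular $A$ is
ample. Fix $k$ so large that $A$ is very ample and all the $A\otimes
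L_\chi^{-1}$ are globally generated. The space
$$V=H^0(X_s,f_s^*A)=\textstyle\bigoplus_\chi H^0(Y,A\otimes L_\chi^{-1})$$
does not depend on $s$. For $0\ne b\in H^0(Y,A)$ the functions $v/b$, $v\in V$,
generate the coordinate ring of the affine open set $\{b\ne0\}$ of $X_s$.
Hence $V$ embeds $\X$ as a closed subscheme of $\P(V^*)\times S$. Let
$\Gamma_s\subset PGL(V^*)$ be the stabilizer of $X_s$. If $X_s$ is normal, it
is irreducible and embedded by a complete pluricanonical system, so
$\Gamma_s=Aut(X_s)$.

\section{Main theorem}

In this section we first bound the automorphism group of the generic cover by
that of any mildly singular one. We then exhibit such a cover with
automorphism group $G$.

Fix a norm on $V$ and hermitian metrics on $K_Y$ and on the $\O_Y(D_i)$. They
induce a volume form $d\lambda$ on $Y$ and a metric on $A$. For $s\in S$ let
$$\mu(s)=\int_Y|s|^{-2c_1}\prod_{i\ne1}|u_i|^{-2c_i}\,d\lambda\ \in\
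(0,+\infty].$$

\begin{lem}\label{bounded}
Let $s_\nu$ be a sequence converging in $S$, with $X_{s_\nu}$ normal and
$\mu(s_\nu)$ bounded. Then $\bigcup_\nu\Gamma_{s_\nu}$ is relatively compact in
$PGL(V^*)$.
\end{lem}
\Pf Let $X_s$ be normal. On its smooth locus $v\in V$ is a $k$-canonical form,
and defines a measure $|v\wedge\bar v|^{1/k}$. The total mass $\Phi_s(v)$ of
this measure is invariant under $Aut(X_s)$. Computing it over the complement
of the branch locus gives
$$\Phi_s(v)=\int_Y\rho_{s,v}\,|s|^{-2c_1}\prod_{i\ne1}|u_i|^{-2c_i}\,d\lambda,
\qquad\rho_{s,v}(f_s(q))=\sum_{g\in G}|v(gq)|^{2/k},$$
where in the last sum $v$ is regarded as a section of $f_s^*A$. The function
$\rho_{s,v}(y)$ is continuous in $(s,v,y)$, and $\int_Y\rho_{s,v}\,d\lambda>0$
for $v\ne0$.

Let $s$ range in a compact subset of $S$ and $v$ in the unit sphere of $V$.
Then $\rho_{s,v}$ is bounded above, while $\int_Y\rho_{s,v}\,d\lambda$ and the
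integrand of $\mu(s)$ are bounded away from zero. By homogeneity there is a
constant $C>0$ such that, for all $\nu$ and all $v\in V$,
$$C^{-1}\|v\|^{2/k}\le\Phi_{s_\nu}(v)\le C\mu(s_\nu)\|v\|^{2/k}.$$
So each automorphism of $X_{s_\nu}$, as well as its inverse, acts on $V$ with
norm at most $(C^2\mu(s_\nu))^{k/2}$. These operators therefore lie in a
compact subset of $GL(V)$.
\qed

\begin{lem}\label{mean}
For $s_0,s'\in S$ and small $\delta>0$, the mean value of $\mu(s_0+t(s'-s_0))$
on the disc $\{t\in\C:|t|<\delta\}$ is at most $9m\,\mu(s_0)$.
\end{lem}
\Pf Write $c=c_1$. By Fubini's theorem it suffices to show that the mean value
of $|w|^{-2c}$ on a disc in $\C$ with centre $\alpha\ne0$ and any radius $r$ is
at most $9m|\alpha|^{-2c}$. If $r\le|\alpha|/2$ this is clear, as
$|w|\ge|\alpha|/2$ on the disc. Otherwise the disc lies in $\{|w|<3r\}$, and
the mean value is at most
$$\frac1{\pi r^2}\int_{|w|<3r}|w|^{-2c}=9m(3r)^{-2c}\le9m|\alpha|^{-2c}.
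\qquad\Box$$

\begin{prop}\label{special}
Let $s_0\in S$ be such that $X_0=X_{s_0}$ is normal and $\mu(s_0)<\infty$. Then
$Aut(X_0)$ is finite, and $\#Aut(X_s)\le\#Aut(X_0)$ for generic $s\in S$.
\end{prop}
\Pf By lemma \ref{bounded}, applied to a constant sequence, the affine
algebraic group $\Gamma_0=Aut(X_0)$ is compact. Hence it is finite, say of
order $d$. The set of $s$ with $\#\Gamma_s>d$ is constructible by Chevalley's
theorem. If the statement is false, this set contains a nonempty Zariski open
set $S'$, over which we may assume $X_s$ smooth. All but finitely many points
of a line joining $s_0$ to a point of $S'$ lie in $S'$. So lemma \ref{mean}
yields a sequence $s_\nu\to s_0$ with $s_\nu\in S'$ and
$\mu(s_\nu)\le9m\,\mu(s_0)$.

By lemma \ref{bounded}, any sequence $\gamma_\nu\in\Gamma_{s_\nu}$ has a
convergent subsequence. Its limit maps $X_0$ into itself, because $\X$ is closed
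and, by lemma \ref{local} or by flatness, each point of $X_0$ is a limit of
points of the $X_{s_\nu}$. So the limit lies in $\Gamma_0$. It follows that,
for any neighbourhood $U$ of $1$ in $PGL(V^*)$, we have
$\Gamma_{s_\nu}\subset\Gamma_0U$ for large $\nu$.

A Lie group has no small subgroups, so we can take $U=U^{-1}$ such that $U^2$
contains no nontrivial subgroup and $U^5\cap\Gamma_0=\{1\}$. For large $\nu$
the second condition gives $\Gamma_{s_\nu}\cap U^4\subset U$. Thus
$\Gamma_{s_\nu}\cap U^2$ is a group, and it is trivial by the first condition.
Each of the $d$ sets $\gamma U$, $\gamma\in\Gamma_0$, then contains at most one
element of $\Gamma_{s_\nu}$. This contradicts $s_\nu\in S'$.
\qed

\begin{thm}\label{mainthm}
Let $Y\subset\P^{N-2}$ be a smooth projective variety of dimension $n\ge2$, and
let $H=\O_Y(1)$. Let $X\to Y$ be a smooth abelian cover with group $G$,
building data $(D_i,L_\chi)$ and ample canonical bundle. Assume that
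$$|D_1-(N+4)H|$$
is base-point-free; this holds in particular if $|D_1-m_1NH|$ is
base-point-free. Then $Aut(X)=G$ when $D_1$ is generic in its linear system,
the other building data being fixed.
\end{thm}
\Pf As $N\ge n+2\ge4$, we have $m_1N\ge N+4$, which justifies the words ``in
particular''. The divisor $D_1$ is ample, so assumption \ref{standing} holds.
The hypothesis is preserved when $N$ decreases, so we may assume that $Y$ spans
$\P^{N-2}$. Since $G\subset Aut(X_s)$, by proposition \ref{special} it is enough
to find $s_0\in S$ with $X_0$ normal, $\mu(s_0)<\infty$ and $Aut(X_0)=G$.

\smallskip
\noindent{\sc First step:} {\em choice of $X_0$.} Let $P_1,\ldots,P_N$ be
generic hyperplanes of $\P^{N-2}$, and let $E_j=Y\cap P_j$. The $P_j$ form a
projective frame of the dual space, so the group $F$ of projectivities
permuting them is finite. As $Y$ spans $\P^{N-2}$, there is a point $y\in Y$
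fixed by no nontrivial element of $F$, and lying on no $E_j$ and on no $D_i$.
Let
$$a=2\quad\hbox{if }m\ge3,\qquad\qquad a=3\quad\hbox{if }m=2,$$
and let $E_0$ be generic among the divisors of $|D_1-NH|$ with multiplicity
$\ge a$ at $y$.

The linear system of these divisors contains every sum of $a$ hyperplane
sections through $y$, of $4-a\ge1$ arbitrary hyperplane sections, and of a
member of $|D_1-(N+4)H|$. Hence it embeds $Y\setminus y$, and every nonzero form
of degree $a$ on $T_yY$ is the initial form of one of its members. Bertini's
theorems give:
\begin{enumerate}
\item $E_0$ has an ordinary $a$-fold point at $y$, i.e.\ its projectivized
tangent cone is smooth;
\item on $Y\setminus y$ the divisor $\sum_{j=0}^NE_j+\sum_{i\ne1}D_i$ is
reduced, with smooth components and normal crossings;
\item the preimage of each $E_j$ in $Z=X/H_1$ is irreducible.
\end{enumerate}
(For $j=0$, apply the irreducibility theorem over $Y\setminus y$; the points
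over $y$ are not components of the preimage, because $n\ge2$.)

Let $s_0$ be an equation of $E=E_0+\cdots+E_N\in|D_1|$. By 2, $s_0\in S$; let
$f_0:X_0\to Y$ be the corresponding cover. In (\ref{hyp}) the function $h$ has
an ordinary $a$-fold point at the points over $y$, and elsewhere it is a product
of distinct coordinates. So $X_0$ is locally a hypersurface which is smooth in
codimension one, and hence it is normal.

The integral $\mu(s_0)$ converges away from $y$, by 2 and because all $c_i<1$.
After blowing up $y$, its integrand near the exceptional divisor is bounded, in
suitable local coordinates, by a constant times
$|x_1|^{2(n-1-ac_1)}|x_2|^{-2c_1}$. This is integrable, since our choice of $a$
gives $ac_1<2\le n$. Thus $\mu(s_0)<\infty$, and $Aut(X_0)$ is finite by
proposition \ref{special}.

\smallskip
\noindent{\sc Second step:} {\em $\tau$ is central in $Aut(X_0)$.} Let
$\sigma\in Aut(X_0)$, let $p$ be a point over $y$, and let $q=\sigma(p)$. Both
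points are singular. So both are fixed by $\tau$, and at each of them $X_0$ has
the form (\ref{hyp}), with Zariski tangent space $T=\C^{n+1}$. The tangent cone
at $p$ is defined by a quadratic form, of rank $n$ if $m\ge3$ and of rank $1$ if
$m=2$. The same then holds at $q$. At either point, let $W\subset T$ be the
kernel of this form, and let $h_2$ be the quadratic part of $h$.

If $m\ge3$, the form is $h_2(x)$. It has rank $n$, so $W$ is the $z$-axis. Then
$d\tau$ acts as $\zeta$ on $W$ and as $1$ on $T/W$.

If $m=2$, the form is $z^2-h_2(x)$. It has rank $1$, so $h_2=0$ and
$W=\{z=0\}$. Then $d\tau$ acts as $1$ on $W$ and as $\zeta$ on $T/W$.

Since $d\sigma$ maps $W_p$ onto $W_q$, in both cases the commutator
$\kappa=\tau^{-1}\sigma^{-1}\tau\sigma$ fixes $p$ and acts trivially on $W_p$
and on $T_p/W_p$. So $\kappa$ is unipotent on $T_p$, and hence on
$\O_{X_0,p}/{\mathfrak m}_p^l$ for every $l$. Having finite order, it is the
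identity on all these rings. As $X_0$ is irreducible, $\kappa=1$.

\smallskip
\noindent{\sc Final step:} $Aut(X_0)=G$. Let $R_j$ be the reduced preimage of
$E_j$ in $X_0$. It is fixed pointwise by $\tau$, so it maps bijectively onto
the preimage of $E_j$ in $Z=X_0/H_1$, and it is irreducible by 3. No other prime
divisor is fixed pointwise by $\tau$: it would lie over some $D_i$ with $i\ne1$
and $\tau\in H_i$, and (P2) excludes this because $D_i$ meets $D_1$. By the
second step, every $\sigma\in Aut(X_0)$ therefore permutes $R_0,\ldots,R_N$.

By (\ref{hyp}), $R_1,\ldots,R_N$ are smooth, whereas $R_0$ has singular locus
$f_0^{-1}(y)$. Hence $\sigma$ preserves $f_0^{-1}(y)$ and permutes the divisors
$f_0^*E_j=mR_j$, $1\le j\le N$. These span the linear system defining the map
$f_0:X_0\to Y\subset\P^{N-2}$. So there is a projectivity $\beta$ with
$f_0\circ\sigma=\beta\circ f_0$. It permutes the $P_j$ and fixes $y$, so
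$\beta=1$ by the choice of $y$. Thus $\sigma$ is an automorphism of $X_0$ over
$Y$, that is, $\sigma\in G$.
\qed

\begin{rem}{\rm Theorem \ref{mainthm} contains theorem 4.6 of \cite{FP}, where
$n\ge2$ is part of the standing assumption 3.1. We have not treated the variant
in remark 4.7 of \cite{FP}, in which the positivity is shared among several
branch divisors.}
\end{rem}

\begin{rem}{\rm The proof in \cite{FP} cannot be shortened just by quoting the
separatedness theorem of \cite{Ko}. At a general point of the multiple
component, the degenerations used there have the form $z^m=x^m+t$, whose central
fibre is not semi-log-canonical for $m\ge3$. Moreover, after the base change
$t\mapsto t^m$, blowing up $z=x=t=0$ produces a divisor fibred in Fermat curves
of degree $m$. If $m\ge3$ and $Y$ is a surface with irrational hyperplane
sections, this divisor is not ruled, so it occurs on every resolution. This
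appears to conflict with proposition 7.3 in the arXiv version of \cite{FP}.
The proof above does not depend on that proposition.}
\end{rem}

\end{document}
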